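\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Non-Isolated Band Extrema of Periodic Magnetic Operators in Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filonov and Kachkovskiy \cite{FK} proved that the band extrema of periodic magnetic Schr\"odinger operators in the plane are isolated. We show that this fails in every dimension $d\geq3$, where the bottom of the spectrum can be attained on a torus of dimension $\lfloor d/3\rfloor$. For the Pauli operator in $\mathbb{R}^3$ we prove by $K$-theory that failure is the rule: for an open and dense set of periodic vector potentials, the bottom of the spectrum is attained on a surface.
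\end{abstract}

\section{Introduction}
Let $\Gamma\subset\mathbb{R}^d$ be a lattice, let $\Gamma^\ast=\{b:b\cdot\gamma\in2\pi\mathbb{Z}\text{ for all }\gamma\in\Gamma\}$ be its dual and let $D=-i\nabla$. Given smooth $\Gamma$-periodic potentials $A:\mathbb{R}^d\rightarrow\mathbb{R}^d$ and $V:\mathbb{R}^d\rightarrow\mathbb{R}$, the magnetic Schr\"odinger operator
\begin{align}\label{H}
H=(D-A)^2+V
\end{align}
on $L^2(\mathbb{R}^d)$ is the direct integral of the operators $H(k)=(D+k-A)^2+V$ on $L^2(\mathbb{R}^d/\Gamma)$. Their eigenvalues $\lambda_1(k)\leq\lambda_2(k)\leq\ldots$ are continuous functions on the torus $\mathbb{R}^d/\Gamma^\ast$, the band functions, and the spectrum of $H$ is the union of their ranges. The behaviour of $H$ near an edge of its spectrum depends on the set of quasimomenta $k$ at which the edge is attained. Effective masses, Green function asymptotics and Liouville theorems are all derived under the hypothesis that this set is finite (cf.\ \cite{Kuchment}).

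Let us recall what is known about this hypothesis. If $A=0$, the bottom of the spectrum is attained only at $k=0$, and the minimum is nondegenerate \cite{KS}. Shterenberg \cite{Shterenberg} showed that a magnetic potential in the plane can make the minimum degenerate. However, it cannot make it non-isolated. Indeed, by the theorem of Filonov and Kachkovskiy \cite{FK}, if $d=2$, then for \emph{all} $A$ and $V$ every global maximum or minimum of a band function is attained at only finitely many points of $\mathbb{R}^2/\Gamma^\ast$. They also gave an example showing that discrete operators behave differently. The proof in \cite{FK} is two-dimensional, and to our knowledge it has remained open whether the theorem extends to $d\geq3$. Statements about \emph{generic} potentials, as in \cite{KR} and the conjecture discussed in \cite{Kuchment}, do not decide this question.

In this paper we answer it in the negative for every $d\geq3$. Our example has $V=0$, and $A$ is a trigonometric polynomial. Since $A$ is periodic, all fluxes vanish, so the phenomenon is unrelated to the flat Landau bands of a constant field. In dimension three, $A$ is the helical field known from the theory of liquid crystals (cf.\ \cite{HP}). It is invariant under screw motions, which act on the quasimomenta by rotations. We show that above an explicit amplitude the minimum of $\lambda_1$ leaves the axis of rotation and fills exactly one circle.

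This example relies on a symmetry. Our second result is that for a particle with spin no symmetry is needed, and the extremal set is even larger. For an open and dense set of periodic $A$, the lowest band function of the Pauli operator in $\mathbb{R}^3$ attains its minimum on a surface. The reason is topological and can be described as follows. The Pauli operator is the square of a family of Weyl operators. After adding an imaginary spectral parameter, this family has a nontrivial index bundle, so it has a kernel at some quasimomentum. The Weitzenb\"ock formula provides a perturbation of $A$ which moves all of these zero eigenvalues in the same direction. This creates a spectral flow, and so the zero set separates the space of quasimomenta.

We point out that both results need a magnetic field. We do not settle whether band extrema are isolated in the special case $A=0$, $d\geq3$.

The second section contains the precise statements. They are proved in the third section, after two preliminary subsections on the Mathieu operator and on the index bundle and spectral flow.

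\section{Band Extrema in Dimension Three and Higher}
Let $d\geq3$, $1\leq r\leq d/3$ and $a>0$. We write points of $\mathbb{R}^d$ and quasimomenta as
\begin{align*}
x=(y_1,t_1,\ldots,y_r,t_r,z),\qquad k=(\kappa_1,\tau_1,\ldots,\kappa_r,\tau_r,\zeta),
\end{align*}
where $y_j,\kappa_j\in\mathbb{R}^2$, $t_j,\tau_j\in\mathbb{R}$ and $z,\zeta\in\mathbb{R}^{d-3r}$. With $n(t)=(\cos t,\sin t)$ we set
\begin{align}\label{helix}
A(x)=\big(a\,n(t_1),0,\ldots,a\,n(t_r),0,0\big),\qquad V=0.
\end{align}
This potential is periodic with respect to $\Gamma=(2\pi\ell\mathbb{Z}^2\times2\pi\mathbb{Z})^r\times2\pi\mathbb{Z}^{d-3r}$ for any $\ell>0$. We fix $\ell\leq\frac{1}{2a}$, which only serves to keep the translates of the torus below disjoint.

\begin{theorem}\label{scalar}
Let $H$ be given by \eqref{H} and \eqref{helix}, and let $\Lambda=\min\lambda_1$ be the bottom of its spectrum.
\begin{enumerate}
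\item If $a\leq1/\sqrt2$, then $\lambda_1(k)=\Lambda$ if and only if $k\in\Gamma^\ast$.
\item If $a>1/\sqrt2$, there is $\rho\in(0,a)$ such that
\begin{align*}
\{k:\lambda_1(k)=\Lambda\}=\{k:|\kappa_j|=\rho,\ \tau_j=0\ \text{ for all }j,\ \ \zeta=0\}+\Gamma^\ast .
\end{align*}
This is an embedded $r$-dimensional torus in $\mathbb{R}^d/\Gamma^\ast$. Near it $\lambda_1$ is simple and analytic, and along it the Hessian of $\lambda_1$ has rank $d-r$.
\end{enumerate}
In particular, the theorem of Filonov and Kachkovskiy fails in every dimension $d\geq3$.
\end{theorem}

The circle of minima is visible in the spectral theory of $H$. In $\mathbb{R}^3$, a shallow well creates no bound state for $-\Delta$. For $H$ the opposite extreme occurs, as it does for constant coefficient Hamiltonians with a circle of minima (cf.\ \cite{BGP}).

\begin{cor}\label{bound}
Let $d=3$ and $a>1/\sqrt2$. For every nonzero, bounded and compactly supported function $U\geq0$, the operator $H-U$ has infinitely many eigenvalues below $\Lambda$.
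\end{cor}

We now turn to the Pauli operator. Let $\Gamma\subset\mathbb{R}^3$ be any lattice, $T=\mathbb{R}^3/\Gamma$, and let $\mathcal{A}=C^\infty(T,\mathbb{R}^3)$ carry the $C^\infty$-topology. With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, the Weyl operators
\begin{align*}
W_A(k)=\sigma\cdot(D+k-A):H^1(T,\mathbb{C}^2)\rightarrow L^2(T,\mathbb{C}^2),\quad A\in\mathcal{A},\ k\in\mathbb{R}^3,
\end{align*}
are selfadjoint in $L^2(T,\mathbb{C}^2)$ and have compact resolvents. The fibres of the periodic Pauli operator $P_A=(\sigma\cdot(D-A))^2$ are given by the Weitzenb\"ock formula
\begin{align}\label{Weitz}
P_A(k)=W_A(k)^2=(D+k-A)^2-\sigma\cdot B,\qquad B=\curl A.
\end{align}
Thus its lowest band function is nonnegative, and it vanishes precisely on
\begin{align*}
Z(A)=\{k\in\mathbb{R}^3:\ker W_A(k)\neq\{0\}\}.
\end{align*}
In the plane, the Pauli operator is a direct sum of two operators of the form \eqref{H}, so by \cite{FK} the bottom of its spectrum is attained at finitely many points. In space we have the following result.

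\begin{theorem}\label{Pauli}
For every $A\in\mathcal{A}$ the bottom of the spectrum of $P_A$ is $0$. There is an open and dense set $\mathcal{U}\subset\mathcal{A}$ such that, for all $A\in\mathcal{U}$, the set $Z(A)$ on which it is attained disconnects $\mathbb{R}^3$ and contains a two-dimensional real analytic submanifold.
\end{theorem}

The first assertion is a version of a well known index theoretic fact (cf.\ \cite{VW}, \cite{Atiyah}), and we include a proof because the second assertion depends on it.

\begin{rem}
Let $A\in\mathcal{U}$. As $\|W_A(k)-W_A(k')\|=|k-k'|$, the lowest eigenvalue of $P_A(k)$ is at most $\dist(k,Z(A))^2$. Hence the integrated density of states of $P_A$ is at least $c\lambda^{1/2}$ for small $\lambda>0$, whereas it is a multiple of $\lambda^{3/2}$ for $A=0$.

Moreover, the periodic Dirac operator with mass $m>0$ has the fibres
\begin{align*}
\begin{pmatrix}m&W_A(k)\\ W_A(k)&-m\end{pmatrix}.
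\end{align*}
It has the spectral gap $(-m,m)$, and both edges of this gap are attained exactly on $Z(A)$. So generically they are attained on a surface as well.
\end{rem}

\section{The Proofs}

\subsection{Preliminaries I:\quad The Ground State Energy of the Mathieu Operator}
For $q\in\mathbb{R}$ let $M_q=D_t^2-q\cos t$ on $L^2(\mathbb{R}/2\pi\mathbb{Z})$. Its lowest eigenvalue is simple, has a positive eigenfunction $\psi_q$ of norm one, and depends analytically on $q$. The shift $t\mapsto t+\pi$ shows that it is even in $q$. Hence it can be written as $-E(q^2)$, where $E$ is real analytic on $[0,\infty)$.

We will use the Lee--Yang theorem for plane rotators (see \cite{LS}) in the following special case: for $J\geq0$ and $N\in\mathbb{N}$, all zeros of the entire function
\begin{align}\label{LY}
Z_{J,N}(h)=\int_{[0,2\pi]^N}\exp\Big(J\sum_{i=1}^{N-1}\cos(\theta_i-\theta_{i+1})+h\sum_{i=1}^N\cos\theta_i\Big)\,d\theta
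\end{align}
lie on the imaginary axis.

\begin{lemma}\label{Mathieu}
We have $E(0)=0$ and $E'(0)=\frac12$. Moreover, $E''(s)<0$ for all $s>0$, and $E'(s)\rightarrow0$ as $s\rightarrow\infty$.
\end{lemma}

\begin{proof}
The values at $0$ follow from second order perturbation theory. Testing $M_q$ with a constant and using $\cos t\leq1$, we see that
\begin{align}\label{Ebound}
0\leq E(s)\leq\sqrt{s}.
\end{align}

For $\delta>0$ let $T_\delta$ be convolution with the probability density proportional to $\exp(\frac{1}{2\delta}\cos t)$. It is a selfadjoint contraction, and it multiplies $e^{imt}$ by the quotient of modified Bessel functions
\begin{align*}
I_m(\tfrac{1}{2\delta})/I_0(\tfrac{1}{2\delta})=1-m^2\delta+O(\delta^2).
\end{align*}
Thus $F(\delta)=T_\delta\, e^{\delta q\cos t}$ satisfies $\|F(\delta)\|\leq e^{\delta|q|}$, and $\delta^{-1}(F(\delta)u-u)\rightarrow-M_qu$ as $\delta\rightarrow0$ for every trigonometric polynomial $u$. Since these form a core of $M_q$, Chernoff's product formula \cite{Chernoff} shows that $F(\beta/N)^N\rightarrow e^{-\beta M_q}$ strongly for every $\beta>0$. As $\langle\psi_q,1\rangle>0$, we obtain
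\begin{align}\label{limit}
E(q^2)=\lim_{\beta\rightarrow\infty}\lim_{N\rightarrow\infty}\frac1\beta\log\big\langle F(\beta/N)^N1,1\big\rangle .
\end{align}

The scalar product in \eqref{limit} equals $Z_{J,N}(\beta q/N)$, where $J=N/(2\beta)$, up to a positive factor that does not depend on $q$. This is an even entire function of $q$ of exponential type, and so an entire function of $s=q^2$ of order at most $\frac12$. By the Lee--Yang theorem its zeros in $s$ are negative. Hadamard's theorem shows that it has the form $C\prod_i(1+s/\alpha_i)$ with $C,\alpha_i>0$. Consequently, on $[0,\infty)$ its logarithm has nonpositive second derivative and nonnegative third derivative. The signs of second and third finite differences persist under the pointwise limits in \eqref{limit}. Hence $E''\leq0$ and $E'''\geq0$.

If $E''(s_0)=0$ for some $s_0>0$, then $E''$ vanishes on $[s_0,\infty)$, and $E(s)=s/2$ for all $s$ by analyticity. This contradicts \eqref{Ebound}. Finally, a concave function satisfying \eqref{Ebound} has a derivative that tends to $0$.
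\end{proof}

\subsection{Preliminaries II:\quad Index Bundle and Spectral Flow}
We use the Atiyah--J\"anich index bundle with compact support, in the form given in \cite[Section 3.2]{Waterstraat}. Let $X$ be a manifold, $\mathcal{X}$ a complex Hilbert bundle over $X$ and $Y$ a Hilbert space. Let $L:\mathcal{X}\rightarrow X\times Y$ be a bundle morphism which is Fredholm of index $0$ in each fibre and invertible outside a compact subset of $X$. If $Y_0\subset Y$ is a finite dimensional subspace such that $\im L_x+Y_0=Y$ for all $x\in X$, then $L^{-1}(X\times Y_0)$ is a vector bundle, and
\begin{align*}
\ind(L)=[L^{-1}(X\times Y_0),\,X\times Y_0,\,L]\in K_c(X)
\end{align*}
does not depend on $Y_0$. This class has the following properties:
\begin{itemize}
\item It vanishes if $L$ is invertible everywhere, and it is unchanged if $L$ is composed with a family of isomorphisms of $Y$.
\item It is invariant under homotopies through such morphisms that are invertible outside a fixed compact set.
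\item If $L$ is invertible outside a compact subset of an open set $O\subset X$, then $\ind(L)$ is the image of $\ind(L|_O)$ under the natural map $K_c(O)\rightarrow K_c(X)$.
\end{itemize}
The last property is immediate from the definition. By Kuiper's theorem and the first property, the target of $L$ may also be a Hilbert bundle with infinite dimensional fibres. As in \cite{APS} and \cite{Waterstraat}, we will apply the construction to selfadjoint operators after adding an imaginary multiple of the identity.

Our reference for spectral flow is \cite{RS}. The operators $W_A(k)$ have a common domain and form an affine space. If $W$ and $W'$ are two invertible operators in this space, the spectral flow of a path in it from $W$ to $W'$ does not depend on the path, by homotopy invariance. We denote it by $\sfl(W,W')$. It satisfies
\begin{align}\label{cocycle}
\sfl(W,W'')=\sfl(W,W')+\sfl(W',W''),
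\end{align}
and it vanishes if $W$ and $W'$ are joined by a path of invertible operators. We also need the formula for a definite crossing. Let $W$ be any operator in this space and $C\in\mathcal{A}$, and assume that the form $\langle\sigma\cdot C\psi,\psi\rangle$ is positive definite on $\ker W$. Then for all small $\varepsilon>0$ the operators $W\pm\varepsilon\,\sigma\cdot C$ are invertible, and
\begin{align}\label{crossing}
\sfl(W-\varepsilon\,\sigma\cdot C,\,W+\varepsilon\,\sigma\cdot C)=\dim\ker W.
\end{align}

\subsection{Proof of Theorem \ref{scalar} and Corollary \ref{bound}}
The operator $H$ is a sum of $r$ copies of the three-dimensional operator, acting in separate variables, and of $-\Delta_z$. So $\lambda_1$ is the sum of the corresponding lowest band functions, and it is simple where each of them is. The lowest band function of $-\Delta_z$ is $\dist(\zeta,\mathbb{Z}^{d-3r})^2$. Hence it suffices to treat $d=3$, where we write $x=(y,t)$ and $k=(\kappa,\tau)$.

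\subsubsection*{Step 1: Reduction to the Mathieu Operator}
Expanding in a Fourier series in $y$, we see that $H(\kappa,\tau)$ is the direct sum of the operators $h(\kappa+b,\tau)$, $b\in\ell^{-1}\mathbb{Z}^2$, where
\begin{align*}
h(\kappa,\tau)=(D_t+\tau)^2+|\kappa-a\,n(t)|^2\quad\text{on }L^2(\mathbb{R}/2\pi\mathbb{Z}).
\end{align*}
If $\mu(\kappa,\tau)$ denotes the lowest eigenvalue of $h(\kappa,\tau)$, then
\begin{align}\label{fold}
\lambda_1(\kappa,\tau)=\min_{b\in\ell^{-1}\mathbb{Z}^2}\mu(\kappa+b,\tau).
\end{align}
For $\kappa=|\kappa|\,n(\theta)$ and $q=2a|\kappa|$ we have
\begin{align*}
h(\kappa,\tau)=(D_t+\tau)^2-q\cos(t-\theta)+|\kappa|^2+a^2 .
\end{align*}
The angle $\theta$ can be removed by a translation in $t$, so $\mu$ depends on $\kappa$ only through $|\kappa|$. Writing $u=\psi_qv$ and integrating by parts, we obtain
\begin{align*}
\big\langle\big((D_t+\tau)^2-q\cos t+E(q^2)\big)u,u\big\rangle=\int_0^{2\pi}\psi_q^2\,|(D_t+\tau)v|^2\,dt\geq c(q)\dist(\tau,\mathbb{Z})^2\|u\|^2 ,
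\end{align*}
where $c(q)=\min\psi_q^2/\max\psi_q^2$ is positive and continuous. Consequently,
\begin{align}\label{mu}
\mu(\kappa,\tau)\geq a^2+G(q^2)+c(q)\dist(\tau,\mathbb{Z})^2,\qquad G(s)=\frac{s}{4a^2}-E(s),
\end{align}
and equality holds for $\tau\in\mathbb{Z}$.

\subsubsection*{Step 2: The Set of Minima}
By Lemma \ref{Mathieu}, $G''>0$ on $(0,\infty)$, and $G'$ increases from $\frac{1}{4a^2}-\frac12$ to $\frac1{4a^2}$. If $a\leq1/\sqrt2$, the only minimum of $G$ is therefore at $s=0$, and the first assertion follows from \eqref{fold} and \eqref{mu}.

If $a>1/\sqrt2$, then $G$ has a unique minimum at some $s_0>0$, and $G''(s_0)>0$. We set $q_0=\sqrt{s_0}$, $\rho=q_0/(2a)$ and $\psi=\psi_{q_0}$. By \eqref{mu}, the function $\mu$ attains its minimum $\Lambda=a^2+G(s_0)$ exactly for $|\kappa|=\rho$ and $\tau\in\mathbb{Z}$. Together with \eqref{fold} this gives the claimed description of $\{\lambda_1=\Lambda\}$. Differentiating $\mu(\kappa,0)$ with respect to $|\kappa|$ at the minimum yields
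\begin{align*}
\rho=a\int_0^{2\pi}\psi^2\cos t\,dt<a .
\end{align*}
Hence $2\rho<\ell^{-1}$, and the circle $\{|\kappa|=\rho,\ \tau=0\}$ is embedded in $\mathbb{R}^3/\Gamma^\ast$.

At a point of this circle we have $|\kappa+b|>\rho$ for all $b\neq0$, so $\mu(\kappa+b,0)>\Lambda$. As the lowest eigenvalue of $h(\kappa,0)$ is simple, $\lambda_1$ is simple near the circle, and thus analytic and equal to $\mu$ there. Finally, \eqref{mu} and $G''(s_0)>0$ show that near the circle
\begin{align*}
\lambda_1(\kappa,\tau)-\Lambda\geq c\,\big((|\kappa|-\rho)^2+\tau^2\big)
\end{align*}
for some $c>0$. So the Hessian has rank $2$, and Theorem \ref{scalar} is proved.

\subsubsection*{Step 3: Bound States}
Let $\mathcal{F}$ be a finite dimensional space of trigonometric polynomials. For $f\in\mathcal{F}$ we define
\begin{align*}
\Psi_f(y,t)=\int_0^{2\pi}f(\theta)\,e^{i\rho\,n(\theta)\cdot y}\,\psi(t-\theta)\,d\theta .
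\end{align*}
By Step 1, $H\Psi_f=\Lambda\Psi_f$ pointwise. The function $\Psi_f$ is real analytic. For fixed $t$ it is the Fourier transform of the density $f(\theta)\psi(t-\theta)$ on a circle, so it does not vanish identically unless $f=0$. Therefore there is $c>0$ such that
\begin{align}\label{gain}
\int_{\mathbb{R}^3}U|\Psi_f|^2\,dx\geq c\|f\|^2,\qquad f\in\mathcal{F}.
\end{align}
By stationary phase, $|\Psi_f(y,t)|^2\leq C\|f\|^2(1+|y|)^{-1}$ uniformly in $t$. So the integral of $|\Psi_f|^2$ over the sphere $|x|=s$ is at most $2\pi^2Cs\|f\|^2$.

For $R>1$ let $\chi_R=1$ for $|x|\leq R$, let $\chi_R=\log(R^2/|x|)/\log R$ for $R\leq|x|\leq R^2$, and let $\chi_R=0$ otherwise. Integration by parts gives
\begin{align*}
\|(D-A)(\chi_R\Psi_f)\|^2-\Lambda\|\chi_R\Psi_f\|^2=\int_{\mathbb{R}^3}|\nabla\chi_R|^2|\Psi_f|^2\,dx\leq\frac{2\pi^2C}{\log R}\,\|f\|^2 .
\end{align*}
For large $R$ we have $\chi_R=1$ on the support of $U$, and by \eqref{gain} the form of $H-U-\Lambda$ is negative definite on a space of dimension $\dim\mathcal{F}$. Since $U$ is relatively compact with respect to $H$, the spectrum of $H-U$ below $\Lambda$ is discrete. As $\dim\mathcal{F}$ is arbitrary, Corollary \ref{bound} follows from the min-max principle.

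\subsection{Proof of Theorem \ref{Pauli}}

\subsubsection*{Step 1: $Z(A)\neq\emptyset$}
Let $\hat T=\mathbb{R}^3/\Gamma^\ast$. For $b\in\Gamma^\ast$ we have $W_A(k+b)e^{-ib\cdot x}=e^{-ib\cdot x}W_A(k)$. The identifications $(k,u)\sim(k+b,e^{-ib\cdot x}u)$ define Hilbert bundles over $\hat T$ with fibres $H^1(T,\mathbb{C}^2)$ and $L^2(T,\mathbb{C}^2)$. We pull them back to $\hat T\times\mathbb{R}$, where
\begin{align*}
L_A(k,s)=W_A(k)+is
\end{align*}
is a morphism between them. By selfadjointness, $L_A$ is invertible for $s\neq0$ and Fredholm of index $0$ everywhere. So $\ind(L_A)\in K_c(\hat T\times\mathbb{R})$ is defined, and the homotopy $L_{\vartheta A}$, $\vartheta\in[0,1]$, shows that
\begin{align*}
\ind(L_A)=\ind(L_0).
\end{align*}

The eigenvalues of $W_0(k)$ are $\pm|k+b|$, $b\in\Gamma^\ast$. Hence $L_0$ is invertible except at the single point $(0,0)\in\hat T\times\mathbb{R}$. Let $O$ be a small ball around this point. Over $O$, the morphism $L_0$ is the direct sum of an invertible family on the spinors with mean zero and of the matrix $\sigma\cdot k+is$ on the constant spinors. Taking the constant spinors as $Y_0$, we find
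\begin{align*}
\ind(L_0|_O)=[O\times\mathbb{C}^2,\,O\times\mathbb{C}^2,\,\sigma\cdot k+is]\in K_c(O).
\end{align*}
The map $(k,s)\mapsto-i(\sigma\cdot k+is)=s-i\sigma\cdot k$ is a diffeomorphism from the unit sphere $S^3$ onto $SU(2)$. So this class is a Bott generator of $K_c(O)\cong K_c(\mathbb{R}^4)$, and the integral of its Chern character is $\pm1$. The same then holds for its image $\ind(L_0)$ in $K_c(\hat T\times\mathbb{R})$.

We conclude that $\ind(L_A)\neq0$, so $L_A$ is not invertible everywhere. This means that $Z(A)\neq\emptyset$, which is the first assertion of the theorem.

\subsubsection*{Step 2: A Definite Perturbation}
Perturbations of harmonic spinors by a change of the connection were studied in \cite{Anghel} and \cite{Maier}. What we need is a single perturbation that is definite on the whole kernel.

\begin{lemma}\label{definite}
Let $A\in\mathcal{A}$ with $\curl A\not\equiv0$, and let $k\in Z(A)$. Then there is $C\in\mathcal{A}$ such that $\langle\sigma\cdot C\psi,\psi\rangle>0$ for all $0\neq\psi\in\ker W_A(k)$.
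\end{lemma}

\begin{proof}
The compressions of the operators $\sigma\cdot C$, $C\in\mathcal{A}$, to $K=\ker W_A(k)$ form a linear subspace $\mathcal{S}$ of the Hermitian operators on $K$. Assume that $\mathcal{S}$ does not meet the open convex cone of positive definite operators. By separation, there is a nonzero positive semidefinite operator $R$ on $K$ such that $\tr(RS)=0$ for all $S\in\mathcal{S}$. We write $R=\sum_{i=1}^m\langle\cdot,\psi_i\rangle\psi_i$, where $m\geq1$ and $0\neq\psi_i\in K$. Then
\begin{align*}
\sum_{i=1}^m\langle\sigma\cdot C\psi_i,\psi_i\rangle=0\quad\text{for all }C\in\mathcal{A}.
\end{align*}
In particular this holds for $C=B=\curl A$. Hence \eqref{Weitz} yields
\begin{align*}
0=\sum_{i=1}^m\|W_A(k)\psi_i\|^2=\sum_{i=1}^m\|(D+k-A)\psi_i\|^2 .
\end{align*}
So $\psi_1$ is annihilated by the three operators $D_j+k_j-A_j$. It follows that $|\psi_1|$ is a nonzero constant. It also follows that $\psi_1$ is annihilated by the commutators of these operators, which are, up to factors $\pm i$, the components of $B$. Thus $B\equiv0$, a contradiction.
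\end{proof}

\subsubsection*{Step 3: An Open and Dense Set with Nonzero Spectral Flow}
We define
\begin{align*}
\mathcal{U}=\{A\in\mathcal{A}:\ \sfl(W_A(k_0),W_A(k_1))\neq0\ \text{ for some }k_0,k_1\notin Z(A)\}.
\end{align*}
This set is open. Indeed, if $A'$ is uniformly close to $A$, then for $j=0,1$ the segment from $W_A(k_j)$ to $W_{A'}(k_j)$ consists of invertible operators, and \eqref{cocycle} applies.

To show density, let $\mathcal{O}\subset\mathcal{A}$ be open and nonempty, and choose $A\in\mathcal{O}$ with $\curl A\not\equiv0$. If $0\in Z(A)$, we replace $A$ by $A+\varepsilon C$, where $C$ is given by Lemma \ref{definite} for $k=0$ and $\varepsilon>0$ is small. So we may also assume that $W_A(0)$ is invertible.

By Step 1 there is $k_1\in Z(A)$. Let $C$ now be given by Lemma \ref{definite} for $k_1$, and set $A_\pm=A\mp\varepsilon C$, so that $W_{A_\pm}(k)=W_A(k)\pm\varepsilon\,\sigma\cdot C$. For small $\varepsilon>0$ we have $A_\pm\in\mathcal{O}$, the operators $W_{A_\pm}(k_1)$ are invertible, and the segment from $W_{A_-}(0)$ to $W_{A_+}(0)$ consists of invertible operators. By \eqref{cocycle} and \eqref{crossing},
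\begin{align*}
\sfl\big(W_{A_+}(0),W_{A_+}(k_1)\big)-\sfl\big(W_{A_-}(0),W_{A_-}(k_1)\big)&=\sfl\big(W_{A_-}(k_1),W_{A_+}(k_1)\big)\\
&=\dim\ker W_A(k_1)>0 .
\end{align*}
The two terms on the left cannot both vanish. Hence $A_+$ or $A_-$ belongs to $\mathcal{U}\cap\mathcal{O}$.

\subsubsection*{Step 4: The Surface}
Let $A\in\mathcal{U}$, and let $k_0,k_1$ be as in the definition of $\mathcal{U}$. Every path from $k_0$ to $k_1$ in $\mathbb{R}^3$ meets $Z(A)$, as otherwise the spectral flow would vanish. So $Z(A)$ disconnects $\mathbb{R}^3$.

Near any of its points, the set $Z(A)$ is the zero set of a real analytic function, namely the determinant of $W_A(k)$ on the range of the Riesz projection belonging to the eigenvalues close to $0$. Thus $Z(A)$ is a closed real analytic subset of $\mathbb{R}^3$, and it is proper because $k_0\notin Z(A)$. Such a set is a locally finite union of real analytic submanifolds of dimension at most $2$. If all of them had dimension at most $1$, a generic path from $k_0$ to $k_1$ would avoid them. Therefore one of them is two-dimensional, and Theorem \ref{Pauli} is proved.

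\end{document}
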